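# Existence and Number of Trimers of Two Identical Fermions and One Particle with Resonant Local Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two identical fermions and a third particle interacting through local potentials. The fermion-particle potential is a single well, with or without a repulsive core, and the fermion-fermion potential has an arbitrary shape. We prove that a $1^-$ trimer exists at the first s-wave and p-wave resonances, for every mass ratio and every ratio of the interaction ranges. For finite ranges, we obtain an explicit bound on its energy and an explicit domain where it is borromean. The disappearance of this trimer at short p-wave range, found earlier with separable potentials, therefore does not occur for these local potentials. We also prove that at the double resonance the number of trimers is finite for mass ratios below $13.607\dots$ and infinite above. Below this value, the number has no model-independent upper bound.

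## 1 Introduction

Two identical fermions of mass $M$ attract each other by exchanging a particle of mass $m$ with which they interact near an s-wave resonance. This attraction has to overcome the centrifugal barrier imposed by the Pauli principle. For contact interactions, it produces the Kartavtsev–Malykh trimers at positive scattering length $a$ when $x=M/m$ exceeds $8.17$ [1]. It produces the Efimov effect when $x>x_c=13.607\dots$ [2].

Naidon, Pricoupenko and Schmickler [3] added a p-wave attraction between the fermions, of scattering volume $v$. Solving several separable models numerically, they found one or two additional trimers. The lower one can be borromean and appeared at all mass ratios. However, they also found, for $x=9$, that it disappears even at $1/a=1/v=0$ when the p-wave range is about 34 times smaller than the s-wave range.

Later calculations used Lennard-Jones potentials. For equal masses, Chen and Greene [4,5] found this trimer at the double resonance. They also observed that an apparent Efimov attraction is removed by the diagonal adiabatic correction. For $x>x_c$, Ref. [6] found that the Efimov effect survives at the p-wave resonance. All these results are numerical and concern particular potentials. On the rigorous side, Basti and Teta [7] established the value of $x_c$ for purely attractive potentials. Their assumptions exclude a p-wave resonance, and their theorem does not say whether a trimer exists for $x<x_c$.

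In this paper, we prove that the trimer exists for a class of local potentials that includes the Lennard-Jones ones, with no condition on masses or ranges. We then show that neither a p-wave resonance nor a repulsive core changes $x_c$.

The existence proof borrows Dyson's idea of correlating a particle only with its nearest neighbour [8]. Its main new step is to show that the repulsive core of the other fermion never cancels the resulting gain in energy. Related binding effects are known for a particle and two distant critical wells [9], and for a bound pair near a Neumann wall [10,11]. To count the trimers, we use the conical partitions of Vugalter and Zhislin (see Ref. [12]) to reduce the problem to the case treated in Ref. [7].

## 2 Model

### 2.1 Local potentials

Let $\mathbf r_1,\mathbf r_2$ be the positions of the fermions relative to the third particle. We set $\mathbf r=\mathbf r_1-\mathbf r_2$, $\mathbf R=(\mathbf r_1+\mathbf r_2)/2$ and $\beta=x/(1+x)$. Our units are such that $\hbar^2/2\mu=1$, where $\mu$ is the fermion-particle reduced mass. The Hamiltonian acts on antisymmetric functions and reads

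$$H=K+V(r_1)+V(r_2)+2(1-\beta)U(r),\tag{1}$$

$$K=-\Delta_1-\Delta_2-2\beta\nabla_1\!\cdot\!\nabla_2=-\tfrac{1+\beta}{2}\Delta_R-2(1-\beta)\Delta_r .\tag{2}$$

The two-body problems are thus governed by $-\Delta+V$ and $-\Delta+U$, whatever the mass ratio. For a real function $y$, the kinetic energy density is

$$k_\beta(y)=|\nabla_1y|^2+|\nabla_2y|^2+2\beta\,\nabla_1y\cdot\nabla_2y .$$

We make two assumptions.

*i)* The potentials $V$ and $U$ are central, bounded below, and $O(r^{-6})$ at large distance. They are locally bounded, except possibly at the origin or inside a hard core.

*ii)* The potential $V$ is a *single well*: it is non-increasing up to some radius, possibly zero, and non-decreasing beyond.

There is then a radius $r_0\ge0$ such that $V>0$ below $r_0$ and $V\le0$ above. Examples are the Lennard-Jones, Morse, Gaussian and square-well potentials, and a hard core with a van der Waals tail.

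A potential is at its *first resonance* when its first dimer is at threshold. This refers to the s wave for $V$ and to the p wave for $U$. At or beyond these resonances, we denote the lowest dimer energies by $E_s\le0$ and $E_p\le0$. By the Hunziker–van Winter–Zhislin theorem, the continuum of $H$ starts at $\min(E_s,E_p)$. It starts at zero when there are no dimers.

We write the p-wave state as

$$\varphi(\mathbf r)=\sqrt{\tfrac{3}{4\pi}}\,\frac{g(r)}{r}\cos\theta,\qquad\int_0^\infty g^2dr=1 .$$

It is normalisable even at resonance, where $g$ decays as $1/r$. Averages over the distribution $g^2dr$ are denoted by $\langle\cdots\rangle$.

### 2.2 Nearest-fermion trial function

We consider the trial function

$$\Psi=\varphi(\mathbf r)\,h\big(\min(r_1,r_2)\big),\qquad h(s)=w(s)/s .\tag{3}$$

It is antisymmetric and has the symmetry $J^\pi=1^-$.

An integration by parts, using the Schrödinger equation for $\varphi$, gives for any real $y$

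$$\langle\varphi y|H-E_p|\varphi y\rangle=\int\varphi^2\Big[k_\beta(y)+\big(V(r_1)+V(r_2)\big)y^2\Big].\tag{4}$$

For $y=h(\min(r_1,r_2))$, one of the two gradients vanishes at almost every point, so $\beta$ drops out of $k_\beta(y)$. For any constant $E$, we obtain

$$\langle\Psi|H-E_p-E|\Psi\rangle=2\langle e(r)\rangle,\qquad\langle\Psi|\Psi\rangle=2\langle n(r)\rangle,\tag{5}$$

where, at fixed $\mathbf r$,

$$e(r)=\int_{r_1<r_2}\!d^3r_1\Big[h'(r_1)^2+\big(V(r_1)+V(r_2)-E\big)h(r_1)^2\Big],\tag{6}$$

and $n(r)=\int_{r_1<r_2}d^3r_1\,h(r_1)^2$. Neither function depends on $x$ or on $U$.

## 3 Fermions at a fixed distance

Let $u$ be the regular solution of $u''=(V-E)u$. The following two bounds are derived in Appendices 1 and 2.

If $V$ supports a dimer, we take $E=E_s$ and $w=u$. Then

$$e(r)<0\quad\text{for every }r>0.\tag{7}$$

If $V$ supports no dimer, we take $E=0$. We choose $\kappa>0$ and a radius $T\ge r_0$ outside any hard core, normalise $u(T)=1$, and set

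$$w(s)=\begin{cases}u(s)&s\le T,\\ e^{-\kappa(s-T)}&s>T.\end{cases}$$

With $\gamma=u'(T)\ge0$, we then have for every $r>0$

$$e(r)\le6\pi\left[\gamma+\kappa-\frac{1}{12(T+2r)}\right],\qquad n(r)\le4\pi\left(T+\frac1{2\kappa}\right).\tag{8}$$

These bounds hold even when the well around one fermion overlaps the repulsive core of the other.

## 4 Existence of the p-wave induced trimer

### 4.1 At and beyond the two resonances

Suppose that $V$ and $U$ are each at or beyond their first resonance. If $E_s<0$, Eq. (7) gives $\langle e\rangle<0$.

If $V$ is at resonance, $u$ tends to a constant, and $\gamma=O(T^{-5})$ for large $T$. On the other hand, $\langle T/(T+2r)\rangle\to1$ by dominated convergence. Taking $T$ large and then $\kappa$ small in Eq. (8), we again find $\langle e\rangle<0$.

By Eq. (5) and the variational principle, *there is a $1^-$ trimer, whose energy satisfies*

$$\boxed{E_3<E_s+E_p}\tag{9}$$

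*for every mass ratio and all such potentials obeying i) and ii).* In particular, $E_3<0$ at the double resonance.

Starting from the double resonance, let us multiply both potentials by a factor slightly below one. No dimer exists, and the energy of the same trial function remains negative. Every such pair of potentials therefore has a borromean regime.

### 4.2 Explicit borromean domain

We now suppose that $V$ vanishes beyond a radius $b_0$ and $U$ beyond a radius $b_1$, and we set

$$\ell=b_0+3b_1 .$$

We assume that there are no dimers, with $1/a\le0$ and $1/v\le0$. Choosing $T=b_0$ gives $\gamma=1/(b_0+|a|)\le1/|a|$.

For $r\ge b_1$, the regular zero-energy p-wave solution is proportional to $1/r+r^2/(3|v|)$. We take $g$ equal to this regular solution for $r<b_1$, continue it as $g(b_1)b_1/r$ for $r>b_1$, and normalise it. This is an exact zero-energy state of the potential $U-\lambda\delta(r-b_1)$, with

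$$\lambda=\frac{b_1/|v|}{1/b_1+b_1^2/(3|v|)}\le\frac{b_1^2}{|v|}.$$

Equation (5) therefore becomes

$$\tfrac12\langle\Psi|H|\Psi\rangle=\langle e\rangle+2(1-\beta)\lambda\,g(b_1)^2\,n(b_1).\tag{10}$$

The tail of $g$ has weight $b_1g(b_1)^2\le1$. Hence the last term of Eq. (10) is at most $2\kappa_p^2\,n(b_1)$, where $\kappa_p^2=b_1/[(1+x)|v|]$.

For the same reason, the probability that $r>s$ is at most $b_1/s$. Together with the Cauchy–Schwarz inequality, this gives

$$\Big\langle\frac1{b_0+2r}\Big\rangle\ge\int_0^1\frac{z\,dz}{b_0z+2b_1}\ge\frac{\big(\int_0^1z\,dz\big)^2}{\int_0^1z(b_0z+2b_1)\,dz}=\frac3{4\ell}.\tag{11}$$

For $\kappa>\kappa_p$, Eqs. (8), (10) and (11) yield

$$\tfrac12\langle\Psi|H|\Psi\rangle\le6\pi\left[\frac1{|a|}+\frac{5+4\kappa b_0}{3}\,\kappa-\frac1{16\ell}\right].$$

If $1/|a|+2\kappa<1/(16\ell)$, then $\kappa b_0<1/32$ and the bracket is negative. Consequently, *a borromean $1^-$ trimer exists whenever*

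$$\boxed{\frac1{|a|}+2\sqrt{\frac{b_1}{(1+x)|v|}}<\frac1{16(b_0+3b_1)}}\tag{12}$$

At the double resonance, $\gamma=\lambda=0$. The choice $\kappa=1/(32\ell)$ gives $\langle e\rangle\le-3\pi/(16\ell)$ and $n\le68\pi\ell$. Restoring the units, we find

$$E_3\le-\frac3{1088}\,\frac{\hbar^2}{2\mu(b_0+3b_1)^2}.\tag{13}$$

The numerical constants in Eqs. (12) and (13) are not optimised. They hold for all masses and all admissible shapes of the potentials.

### 4.3 Critical scattering volume at short p-wave range

At $1/a=0$, Eq. (12) shows that the critical scattering volume $v_c<0$ at which the trimer appears obeys

$$\frac1{|v_c|}\ge\frac{1+x}{1024\,b_1(b_0+3b_1)^2}.\tag{14}$$

Thus $1/|v_c|$ never vanishes, and it diverges as $b_1\to0$. In the separable models of Ref. [3], it instead passes through a maximum and falls to zero at a finite ratio of the ranges.

To locate the difference, take a bounded resonant $V$ and shrink a resonant $U$ by the scaling $b_1^{-2}U(r/b_1)$. Then $\varphi^2$ tends to a delta function. For a trial function $\Psi=\varphi(\mathbf r)\xi(R)$, we get

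$$\langle\Psi|H|\Psi\rangle\;\xrightarrow[b_1\to0]{}\;\int d^3R\left[\tfrac{1+\beta}2|\nabla\xi|^2+2V\xi^2\right].\tag{15}$$

This is the resonant two-body problem with its potential multiplied by $4/(1+\beta)>2$, so it binds. The argument also holds for a separable $U$. The loss of the trimer in Ref. [3] therefore comes from the non-locality of the *s-wave* potential. A natural interpretation is that a non-local potential displaces the fermion on which it acts, and so breaks a very small pair.

## 5 Number of trimers

### 5.1 Critical mass ratio

Let $V$ be at its first resonance, and let $U$ support no p-wave dimer of negative energy. The first p-wave resonance is allowed. Let $N$ be the total number of three-body states of negative energy. We show that

$$\boxed{N<\infty\ \text{ for }x<x_c,\qquad N=\infty\ \text{ for }x>x_c}\tag{16}$$

We use Theorem 1 of Ref. [7], which establishes Eq. (16) under the following conditions. All potentials are central, non-positive, and bounded in magnitude by $C(1+r)^{-b}$ with $b>3$. All two-body Hamiltonians are non-negative on the whole of $L^2(\mathbb R^3)$, and the fermion-particle one has a zero-energy resonance. We need this theorem only for $U=0$ and a resonant Gaussian well $V_G$.

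Let $Q_\beta^{V,U}[\Psi]=\langle\Psi|H|\Psi\rangle$ and $\rho=\max(r_1,r_2)$. We call $(V,U,\beta)$ *positive at infinity* if, for some $\rho_0$, we have $Q_\beta^{V,U}[\Psi]\ge0$ for all antisymmetric $\Psi$ compactly supported in $\rho>\rho_0$. A finite $N$ implies this property, since otherwise there would be infinitely many functions of negative energy with disjoint supports.

Appendices 3 and 4 prove the following for any $0<\beta<\beta'<1$ and any potentials $V,\tilde V,U,\tilde U$ of the type considered in this section.

**(A)** If $(V,\tilde U,\beta')$ is positive at infinity, then $N$ is finite for $(V,U,\beta)$.

**(B)** If $(\tilde V,0,\beta')$ is positive at infinity, so is $(V,0,\beta)$.

Let $\beta_c=x_c/(1+x_c)$. For $\beta<\beta_c$, choose $\beta<\beta'<\beta''<\beta_c$. By Ref. [7], $(V_G,0,\beta'')$ is positive at infinity. By (B), so is $(V,0,\beta')$. By (A), $N$ is finite for $(V,U,\beta)$.

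For $\beta>\beta_c$, suppose that $N$ is finite for $(V,U,\beta)$. We apply (A), (B) and (A) in turn, lowering $\beta$ slightly each time. This gives a finite $N$ for $(V_G,0,\beta')$ with $\beta'>\beta_c$, which contradicts Ref. [7]. Equation (16) follows.

Together with Eq. (9), it gives $1\le N<\infty$ at the double resonance for every $x<x_c$.

### 5.2 Absence of a universal upper bound

The models of Ref. [3] have one or two p-wave induced trimers, but any number can be exceeded. Fix an integer $p$, and take $V(s)=-c/\max(1,s)^2$ for $s<e^{7p}$ and $V=0$ beyond. This is a single well. By Hardy's inequality, its first resonance occurs at some $c\ge1/4$.

For $j=1,\dots,p$, let $\xi_j=R^{-1/2}\sin(\frac\pi7\ln R)$ on $7(j-1)<\ln R<7j$, and $\xi_j=0$ elsewhere. The right-hand side of Eq. (15) is then at most

$$\Big(\frac14+\frac{\pi^2}{49}-\frac12\Big)\int d^3R\,\frac{\xi_j^2}{R^2}<0 .$$

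The functions $\varphi\xi_j$ have disjoint supports. For small enough $b_1$, there are thus at least $p$ trimer multiplets of symmetry $1^-$ at the double resonance, for every mass ratio.

## 6 Anisotropic p-wave interaction

The proof of Eq. (9) uses only two properties of the fermion pair: $U$ is local, and $\varphi$ is a normalisable eigenstate. Let $U(\mathbf r)=U(-\mathbf r)$ be non-central, and let $\varphi$ be its lowest odd state, assumed normalisable and of energy $E_p\le0$. Equations (4) and (5) still hold, with averages taken over $|\varphi|^2d^3r$.

Equation (9) therefore remains valid for an anisotropy of any strength. Since the factor $h$ in Eq. (3) is invariant under rotations and inversion, the trimer has the symmetry of $\varphi$.

## 7 Conclusion

For a local single-well fermion-particle potential, the p-wave induced trimer always exists at the double resonance and extends into a borromean regime. This requires no condition on the mass ratio, on the ratio of the ranges, or on the shape of the fermion-fermion potential. The critical mass ratio of the Efimov effect is equally robust, whereas the number of trimers below it depends on the potentials.

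We have not treated $x=x_c$, fermion-particle potentials with an outer barrier, or closed-channel-dominated s-wave resonances. Alkali atoms also have deep dimers, which turn shallow trimers into decaying states that a variational argument does not reach. For such states, the calculations of Ref. [5] indicate little change in energy between the first and the higher p-wave resonances.

## Appendix 1: properties of the radial function

For $E=0$, the radius $T$ is that of section 3. For $E=E_s<0$, let $T$ be the position of the first maximum of $u$. In both cases we normalise $u(T)=1$. The function $u$ has no node, and it has the following three properties.

*(a) $u'\ge0$ on $(0,T)$, and $T\ge r_0$.* Below $r_0$, $u$ is convex and starts from zero, so it increases. For $E<0$, the claim then follows from the definition of $T$. For $E=0$, $u$ is concave and positive on $(r_0,\infty)$, so it cannot decrease there.

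*(b) $f(s)=u(s)/s$ is non-decreasing on $(0,r_0)$.* This follows from convexity and $u(0)=0$.

*(c) For $z\ge0$, the ratio $u(t-z)/u(t)$ is non-decreasing in $t\le T$.* It suffices to show that $\ln u$ is concave, that is, $(V-E)u^2\le u'^2$. This is obvious where $V\le E$.

On the outer slope of the well, $V>E$ is possible only for $E<0$. There, $u$ is convex and decays, so $u'<0$ and such points lie beyond $T$. On the inner slope, $V$ is non-increasing. Integrating $(u'^2)'=(V-E)(u^2)'$ from the origin, or from the edge of the hard core, gives

$$u'(s)^2\ge\int^s(V-E)(u^2)'\ge\big(V(s)-E\big)u(s)^2 .$$

## Appendix 2: derivation of the energy bounds

We write $e=S+X$, where $X$ is the term of Eq. (6) that contains $V(r_2)$.

### Nearer fermion

The fraction of the sphere $r_1=s$ lying in the half-space $r_1<r_2$ is $\omega=1$ for $s<r/2$, and $\omega=\frac12+\frac r{4s}$ otherwise. Thus $n=4\pi\int\omega w^2ds$, and property (a) gives the bound on $n$ in Eq. (8).

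Likewise, $S=4\pi\int\omega s^2[h'^2+(V-E)h^2]ds$. We integrate by parts, using $s^2\omega'=-r/4$ for $s>r/2$:

$$S=4\pi\int_0^\infty\omega\,w\,\big[-w''+(V-E)w\big]ds-\frac{2\pi}r\,w(r/2)^2 .$$

For $E<0$ the integral vanishes, and we set $\gamma=\kappa=0$. For $E=0$, the bracket vanishes below $T$, is negative above $T$, and contains $(\gamma+\kappa)\delta(s-T)$. In both cases,

$$S\le4\pi(\gamma+\kappa)-\frac{2\pi}r\,w(r/2)^2.\tag{17}$$

### Farther fermion

In the bipolar coordinates $s=r_1$ and $t=r_2$,

$$X=\frac{2\pi}r\int_{r/2}^\infty dt\;tV(t)\int_{|t-r|}^t\frac{w(s)^2}s\,ds .$$

The core gives a finite contribution, because $h(s)\le h(t)$ for $s\le t\le r_0$ by property (b). For $r\ge2T$, we have $X\le0$.

For $r<2T$, we drop the non-positive contribution of $t>T$. Let $\nu$ be the median of the three numbers $s,r_0,t$. Then $tV(t)\le\nu V(t)$, since $\nu=t$ for $t\le r_0$, while $\nu\le t$ and $V\le0$ otherwise. Using also $Vu\le u''$, we find

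$$X\le\frac{2\pi}r\int_{r/2}^Tu''B\,dt,\qquad B(t)=\int_0^{\min(r,\,2t-r)}\frac{u(t-z)}{u(t)}\,P\,dz.\tag{18}$$

Here $s=t-z$, $B=0$ inside a hard core, and

$$P=\nu f(s)=\begin{cases}u(s)+zf(s)&t\le r_0,\\ r_0f(s)&s\le r_0\le t,\\ u(s)&r_0\le s.\end{cases}$$

By (a) and (b), $u(s)\le P\le u(t)$, so that $0\le B(t)\le r\,u(t)$. At fixed $z$, $P$ is continuous and non-decreasing in $t$. Moreover, $\partial_tP\ge u'(s)$ unless $s<r_0<t$. The ratio in Eq. (18) is non-decreasing by (c), and so is the upper limit. Hence $B$ is non-decreasing, and for $t>r/2$

$$u(t)B'(t)\ge\int_{|t-r|}^tu(s)\,\partial_tP\,ds+2u(r-t)^2\,\mathbf 1_{t<r}.$$

When present, the last term is at least $\int_0^{r-t}uu'ds$. Consider any $\sigma$ such that $\max(0,t-r)\le\sigma\le t$ and $r_0\notin(\sigma,t)$. We obtain

$$B'(t)\ge\frac1{u(t)}\int_\sigma^tuu'\,ds\ge\frac{u(t)-u(\sigma)}2.\tag{19}$$

We now divide $[0,T]$ into $k\le T/r+2$ intervals of length at most $r$, with $r_0$ among the endpoints. We take $\sigma(t)$ to be the left endpoint of the interval containing $t$. The increments $\delta_j$ of $u$ over these intervals sum to one. Therefore

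$$\int_{r/2}^Tu'B'dt+\frac{u(r/2)^2}4\ge\frac12\int_0^Tu'\,[u-u(\sigma)]\,dt=\frac14\sum_j\delta_j^2\ge\frac1{4k}\ge\frac r{4(T+2r)} .$$

Integrating Eq. (18) by parts, with $B(r/2)=0$ and $B(T)\le r$, gives

$$X\le2\pi\gamma-\frac\pi{2(T+2r)}+\frac\pi{2r}\,u(r/2)^2.\tag{20}$$

### Sum of the two terms

For $r<2T$, adding Eqs. (17) and (20) proves both Eq. (7) and Eq. (8).

For $r\ge2T$, we have $e\le S$, and Eq. (17) gives Eq. (7) directly. For $E=0$, we have $w(r/2)^2\ge1-\kappa r$, so that

$$\frac{2\pi}r\,w(r/2)^2\ge\frac\pi{4r}\,w(r/2)^2\ge\frac\pi{2(T+2r)}-\frac{\pi\kappa}4 .$$

Inserting this in Eq. (17) completes the proof of Eq. (8).

## Appendix 3: change of the fermion-fermion potential

In this appendix and the next, $V$ is at resonance and we normalise $u(\infty)=1$. The function $u$ is non-decreasing, with $u=1+O(s^{-4})$ and $u'=O(s^{-5})$. We write $f_i=f(r_i)$, $F_i=f_i^2$ and $\Psi=f_1f_2\,y$.

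By density, $\Psi$ may be taken real, smooth and compactly supported away from hard cores and singular points. The constants $C$ do not depend on $\Psi$, $\rho_0$, or the parameters $L$ and $k$ used below. We define $\eta\in(0,1)$ by $\beta=(1-\eta)\beta'$.

### Three inequalities

For $\beta=0$ and $U=0$, the energy is $Q_0[\Psi]=\int F_1F_2|\nabla y|^2$, where $\nabla=(\nabla_1,\nabla_2)$. We first show that

$$Q_0[\Psi]\ge\int\frac{\Psi^2}{4\rho^2}.\tag{21}$$

Both sides are diagonal in the angular momenta associated with $\mathbf r_1$ and $\mathbf r_2$. If either is non-zero, the centrifugal term is at least $2/\rho^2$. If both are zero, antisymmetry makes $y$ vanish at $r_1=r_2$. Since $u$ is non-decreasing, we then have for $r_1<r_2$

$$u(r_1)^2y^2\le2\int_0^{r_2}u^2\,|y\,\partial_1y|\,dr_1 .$$

Integration over $r_1$ and the Cauchy–Schwarz inequality give $\int_0^{r_2}u^2y^2\le4r_2^2\int_0^{r_2}u^2(\partial_1y)^2$. The region $r_2<r_1$ is treated in the same way, which proves Eq. (21).

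Second, there is a constant $c>0$ such that, for $\Psi$ supported at large enough $\rho$,

$$Q_0[\Psi]\ge c\int_{r<R}\frac{\Psi^2}{r^2}.\tag{22}$$

Indeed, for $r<R$ and large $R$, the product $R^4F_1F_2$ lies between two positive constants. Furthermore, $|\nabla y|^2\ge2|\nabla_ry|^2$. Since $y$ is odd in $\mathbf r$, its centrifugal term is at least $2/r^2$.

Third, for odd $\psi(\mathbf r)$ and large $L$,

$$\int_{r>L}\frac{\psi^2}{r^2}\le2\langle\psi|-\Delta+U|\psi\rangle+\frac C{L^3}\int\psi^2.\tag{23}$$

It suffices to treat the p wave, since higher waves have a larger energy. Let $\psi$ now denote the reduced radial function. Its energy $q[\psi]=\int[\psi'^2+(2/r^2+U)\psi^2]dr$ is non-negative by assumption.

Fix $b$ so that, for $r\ge b$, we have $|U|\le1/r^2$ and the decaying zero-energy solution $g_\infty$ lies between $1/(2r)$ and $2/r$. For $s\in[b,2b]$, let $\psi_s=\psi$ below $s$, and $\psi_s=\psi(s)g_\infty/g_\infty(s)$ above. Because $\psi_s$ solves the radial equation on the support of $\psi-\psi_s$,

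$$q[\psi]=q[\psi_s]+q[\psi-\psi_s]\ge\int\frac{(\psi-\psi_s)^2}{r^2}\,dr .$$

For $L\ge2b$, this gives $\int_L^\infty\psi^2r^{-2}dr\le2q[\psi]+C\psi(s)^2/L^3$. Averaging over $s$ proves Eq. (23). The last term of Eq. (23) is the only price of a p-wave resonance, and it decays faster than $1/L^2$.

### Proof of (A)

Let $\Psi$ be supported in $\rho>\rho_0$, and write $Q=Q_\beta^{V,U}$. We set $\Psi_A=\Psi\cos\vartheta$ and $\Psi_B=\Psi\sin\vartheta$. The angle $\vartheta$ increases from $0$ to $\pi/2$ linearly in $\ln(r/R)$ across the region $\Gamma=\{\tau R<r<R\}$, and is constant on either side. With $\epsilon=\pi/(2|\ln\tau|)$, the localisation formula and Eq. (2) give

$$Q[\Psi]\ge\sum_{j=A,B}\Big(Q[\Psi_j]-3\epsilon^2\int_\Gamma\frac{\Psi_j^2}{r^2}\Big).$$

On the support of $\Psi_A$, we have $r_1,r_2\ge R/2$ and $2\rho/3\le R\le\rho$. Hardy's inequality in $\mathbf R$, and Eq. (23) with $L=\tau R$, give

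$$Q[\Psi_A]\ge\int\Big[\frac1{8R^2}-\frac C{(\tau R)^3}-\frac C{R^6}\Big]\Psi_A^2+(1-\beta)\int_\Gamma\frac{\Psi_A^2}{r^2}.$$

On the support of $\Psi_B$, we have $r\ge\tau\rho/2$. There, $Q$ equals $(1-\eta)Q_{\beta'}^{V,\tilde U}+\eta Q_0$, up to a potential bounded by $C(\tau\rho)^{-6}$. The first form is non-negative by hypothesis. Equations (21) and (22) then give

$$Q[\Psi_B]\ge\int\Big[\frac\eta{8\rho^2}-\frac C{(\tau\rho)^6}\Big]\Psi_B^2+\frac{\eta c}2\int_\Gamma\frac{\Psi_B^2}{r^2}.$$

We choose $\tau$ so that $3\epsilon^2\le\min(1-\beta,\eta c/2)$, and then take $\rho_0$ large. The result is $Q[\Psi]\ge\frac\eta{16}\int\Psi^2/\rho^2$.

Finally, we split an arbitrary $\Psi$ in the same way, with $\vartheta$ linear in $\ln\rho$ between $2\rho_0$ and a radius $\rho_1$. For large $\rho_1$, the localisation error is below $\eta/(16\rho^2)$, so the outer part contributes a non-negative amount. Thus $Q[\Psi]\ge Q[\Psi_{\rm in}]-C\|\Psi_{\rm in}\|^2$, where $\Psi_{\rm in}$ is confined to $\rho\le\rho_1$.

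In this bounded region the Dirichlet spectrum is discrete. Hence $Q\ge0$ on a subspace of finite codimension, and $N$ is finite.

## Appendix 4: change of the fermion-particle potential

We take $U=0$ and $\Psi$ supported in $\rho>\rho_0$. Let

$$d(y)=|\nabla y|^2+\frac{y^2}{\rho^2},\qquad D=\int F_1F_2\,d(y).$$

By Eq. (21), $D\le5Q_0[\Psi]$.

### Elimination of the potential

The zero-energy equation for $f$ gives

$$Q_{\beta'}^{V,0}[\Psi]=\int F_1F_2\,k_{\beta'}(y)-\frac{\beta'}2\int y^2\,\nabla F_1\cdot\nabla F_2 .$$

Choose a smooth $\zeta$ such that $\zeta(t)+\zeta(1/t)=1$ and $\zeta(t)=0$ for $t\ge2$. By symmetry, we may insert $2\zeta(r_1/r_2)$ in the last integral. We then integrate by parts in $\mathbf r_1$. On the support of $\zeta$, we have $r_2\ge\rho/2$ and $\nabla F_2=F_2[-2\mathbf r_2/r_2^2+O(\rho^{-5})]$. Hence

$$Q_{\beta'}^{V,0}[\Psi]=\int F_1F_2\,G(y)+O(\rho_0^{-4})\,D,\tag{24}$$

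$$G(y)=k_{\beta'}(y)-2\beta'\,\frac{\mathbf r_2}{r_2^2}\cdot\nabla_1(\zeta y^2).$$

The expression $G$ does not depend on $V$. Since $k_{\beta'}(y)\ge(1-\beta')|\nabla y|^2$, it satisfies

$$-Cy^2/\rho^2\le G(y)\le C\,d(y).\tag{25}$$

### Proof of (B)

Let $k$ be a large integer, and take $\rho_0>4^k$. The $k$ shells $L<\min(r_1,r_2)<2L$, with $L=2^k,\dots,2^{2k-1}$, are disjoint. We select one that contributes at most $D/k$ to $D$.

Let $\bar y(\mathbf r_2)$ be the average of $y$ over $L<r_1<2L$. In the tube $r_1<2L$, we replace $y$ by

$$\tilde y=\chi y+(1-\chi)\bar y,\qquad\chi=\max(0,r_1/L-1).$$

We make the antisymmetric replacement in the tube $r_2<2L$, and keep $\tilde y=y$ elsewhere. The two replacements do not interfere, because $y$ and $\tilde y$ vanish for $\rho\le\rho_0$. We set $\tilde\Psi=\tilde f_1\tilde f_2\,\tilde y$, where $\tilde f$ is the zero-energy solution for $\tilde V$, and compare Eq. (24) for the two potentials.

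*Outside the tubes*, $\tilde y=y$ and $\tilde F_1\tilde F_2=F_1F_2[1+O(L^{-4})]$. The two integrals of $G$ differ by at most $CL^{-4}D$.

*Inside the tubes, for $\tilde V$*, we use $\tilde F_i\le r_i^{-2}$. Poincaré's inequality on the shell controls the term $(y-\bar y)\nabla\chi$. Jensen's inequality bounds $\bar y^2$ and $|\nabla_2\bar y|^2$ by the shell averages of $y^2$ and $|\nabla_2y|^2$. The weight $\int_{r_1<2L}r_1^{-2}d^3r_1=8\pi L$ is comparable to the integral of $F_1$ over the shell. Therefore

$$\int_{\rm tubes}\tilde F_1\tilde F_2\,d(\tilde y)\le C\int_{\rm shell}F_1F_2\,d(y)\le\frac{CD}k .$$

By Eq. (25), the integral of $G(\tilde y)$ over the tubes is at most $CD/k$. It also follows that the analogue of $D$ for $\tilde\Psi$ is at most $CD$.

*Inside the tubes, for $V$*, we use the lower bound in Eq. (25). Let $Y=y^2/\rho^2$. Along each ray in $\mathbf r_1$, we have $u(s)^2Y(s)\le\int_s^\infty u^2|\partial_1Y|\,dr_1$. Integrating over $s<2L$ and over the other variables gives

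$$\int_{\rm tubes}F_1F_2\,Y\le4L\int F_1F_2\,|\nabla_1Y|\le\frac{CL}{\rho_0}\,D .$$

Collecting these three estimates, we find

$$Q_{\beta'}^{V,0}[\Psi]\ge Q_{\beta'}^{\tilde V,0}[\tilde\Psi]-C\Big(\frac1k+\frac{4^k}{\rho_0}\Big)Q_0[\Psi].$$

By hypothesis, the first term on the right is non-negative for large $\rho_0$. Taking $k$ and then $\rho_0$ large, we obtain $Q_{\beta'}^{V,0}[\Psi]\ge-\eta Q_0[\Psi]$. It follows that

$$Q_\beta^{V,0}[\Psi]=(1-\eta)\,Q_{\beta'}^{V,0}[\Psi]+\eta\,Q_0[\Psi]\ge0,$$

which is statement (B).
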